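\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cod}{\operatorname{codim}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ot}{\otimes}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ox}{\omega_X}

\numberwithin{equation}{section}

\title[One-forms and products of curves of genus $2$]
{Zeros of one-forms and the characterization of products of curves of genus 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hacon and Pardini proved that a variety $X$ of maximal Albanese dimension with $\chi(\ox)=1$ has irregularity at most $2\dim X$, and that up to birational equivalence only products of curves of genus $2$ attain the bound. We give a short proof, without induction, by comparing the $1$-forms that vanish at two general points of $X$.
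\end{abstract}
\maketitle

\section{Introduction}

The aim of this note is to reduce the birational characterization of products of curves of genus $2$ to linear algebra in the tangent space of the Albanese variety.

Beauville \cite{Be} showed that surfaces of general type with $\chi=1$ have irregularity at most $4$, the extremal ones being birational to products of two curves of genus $2$. Hacon and Pardini \cite{HP2} found the analogue in every dimension:
\medskip

\noindent{\bf Theorem.}
{\em A smooth projective variety $X$ of maximal Albanese dimension with $\chi(\ox)=1$ satisfies $q(X)\le 2\dim X$. When equality holds, $X$ is birational to a product of curves of genus $2$.}
\medskip

Their proof consists of two inductions. The first produces a fibration onto a curve, and the second identifies its fibers. The fibration is then shown to be isotrivial, and finally trivial. Besides the theorems of Green--Lazarsfeld \cite{GL1}, \cite{GL2} and Mukai \cite{M}, the argument uses Koll\'ar's theorems on higher direct images, generic vanishing for those direct images, Simpson's theorem on torsion points, and semipositivity. Later, Jiang, Lahoz and Tirabassi gave a relative version \cite[Prop.~3.2]{JLT} and settled the case $q(X)=2\dim X-1$. Chen, Jiang and Tian \cite[Cor.~3.9]{CJT} extended the inequality, again by induction, to supports of ``Hodge sheaves'' with $\chi=1$. These more general works keep the machinery of higher direct images and add the theory of M-regular sheaves.

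Of all these tools, the proof below needs only the original theorems of Green--Lazarsfeld and Mukai's inversion formula. It involves no induction on the dimension, no spectral sequence and no study of the fibers of a fibration. It also explains the factor $2$:
\smallskip

{\it The tangent spaces to the Albanese image at two general points span the tangent space of the Albanese variety.}
\smallskip

\noindent The reason is as follows. Since $\chi(\ox)=1$, the multiples of a suitable $1$-form $\eta$ fill a hyperplane of $H^0(\ox\ot P)$, where $P\in\Pic^0(X)$. They all vanish at the zeros of $\eta$. So if $h^0(\ox\ot P)\ge 2$, then $\eta$ cannot vanish at two general points. When $q(X)=2\dim X$ the two tangent spaces are complementary, and a parity argument yields the maps to all the curves of genus $2$ at once.

The two-point argument and the parity argument are the contribution of this note. Several other ideas are borrowed. Wedging with a $1$-form that vanishes at one given point is a device of Ein and Lazarsfeld \cite[Prop.~2.2]{EL}. The family of hyperplanes appears, for an isolated point of the cohomological support locus, in the proof of \cite[Prop.~2.12]{HP1}. Both of our uses of the Fourier--Mukai transform follow \cite{HP1} and \cite{HP2}. The plan of treating the extremal case through an isogeny onto a product of abelian surfaces is also that of \cite[Cor.~3.9]{CJT}.
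\medskip

\noindent{\bf Notation and conventions.}
Varieties are complex, projective and irreducible. For $X$ smooth, $q(X)=h^0(\Omega^1_X)$, and $X$ has {\em maximal Albanese dimension} if its Albanese map is generically finite onto its image. A point is {\em general} if it lies in a suitable dense Zariski open set. We write $\pp(H)$ for the space of lines in a vector space $H$, and $\exp\colon H^1(\OO_X)\to\Pic^0(X)$ for the exponential map.

\section{Preliminaries}\label{pre}

We collect the standard results on which the proof rests. Let $X$ be a smooth variety of maximal Albanese dimension, with $\dim X=n\ge1$, and let $P\in\Pic^0(X)$. Hodge theory for the unitary flat bundle $P$ gives antilinear isomorphisms
\begin{equation}\label{hodge}
H^0(\Omega^p_X\ot P)\cong H^p(P^{-1}).
\end{equation}
They commute with pull-back and turn wedge product with $\eta\in H^0(\Omega^1_X)$ into cup product with $\bar\eta\in H^1(\OO_X)$. By Serre duality, $h^i(\ox\ot P)=h^0(\Omega_X^{n-i}\ot P)$. Global $1$-forms span the cotangent space at a general point of $X$, so for $p<n$:
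\begin{equation}\label{wedge}
0\ne\alpha\in H^0(\Omega^p_X\ot P)\ \Longrightarrow\ \eta\wedge\alpha\ne0\ \text{ for some }\eta\in H^0(\Omega^1_X).
\end{equation}
We set
\begin{gather*}
V^1:=\{P\in\Pic^0(X)\mid h^1(\ox\ot P)>0\},\\
I(P,\eta):=\eta\wedge H^0(\Omega^{n-1}_X\ot P)\subseteq H^0(\ox\ot P).
\end{gather*}
Every section in $I(P,\eta)$ vanishes at every zero of $\eta$.

\begin{thm}[Green--Lazarsfeld]\label{GL}
In this setting:
\begin{itemize}
\item[a)] $V^1$ is a finite union of translates of proper abelian subvarieties of $\Pic^0(X)$. If $P\notin V^1$, then $h^i(\ox\ot P)=0$ for all $i>0$, and so $h^0(\ox\ot P)=\chi(\ox)$.
\item[b)] For any $P\in\Pic^0(X)$ and $\eta\in H^0(\Omega^1_X)$, put $P_t:=P\ot\exp(t\bar\eta)$. Then
$$\cod I(P,\eta)=h^0(\ox\ot P_t)\quad\text{for }0<|t|\ll1.$$
\end{itemize}
\end{thm}
\begin{proof}
For a), see \cite[Thm.~1]{GL1}, \cite[Thm.~0.1]{GL2} and \cite[Lemma~1.8]{EL}. By \cite[Thm.~3.2 and Cor.~3.3]{GL2}, for $L\in\Pic^0(X)$, $v\in H^1(\OO_X)$ and small $t\ne0$, the number $h^n(L\ot\exp(tv))$ is the dimension of the cokernel of $\cup\, v\colon H^{n-1}(L)\to H^n(L)$. For $L=P^{-1}$ and $v=-\bar\eta$ this is b), by \eqref{hodge} and Serre duality.
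\end{proof}

\begin{cor}\label{general}
Fix $P\in\Pic^0(X)$. Then $\cod I(P,\eta)=\chi(\ox)$ for general $\eta\in H^0(\Omega^1_X)$.
\end{cor}
\begin{proof}
The codimension is smallest for general $\eta$. By Theorem \ref{GL} and semicontinuity it is always at least $\chi(\ox)$. Equality holds if $\eta$ is chosen with $P_1\notin V^1$, since then $\{t\in\mathbb C\mid P_t\in V^1\}$ is discrete.
\end{proof}

For sheaves, the following consequences of Mukai's theorem are recorded in \cite[\S2.2]{HP1}.

\begin{prop}\label{FM}
Let $\F$ be a bounded complex of coherent sheaves on an abelian variety $B$.
\begin{itemize}
\item[a)] If $H^i(\F\ot Q)=0$ for all $i$ and all $Q\in\Pic^0(B)$, then $\F$ is exact.
\item[b)] If $h^0(\F\ot Q)=1$ and $H^i(\F\ot Q)=0$ for all $i\ne0$ and all $Q\in\Pic^0(B)$, then the support of $\F$ is a translate of an abelian subvariety.
\end{itemize}
Here $H^i$ is hypercohomology, and the support is that of the cohomology sheaves.
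\end{prop}
\begin{proof}
By base change, the Fourier--Mukai transform of $\F$ is zero in case a), and is a line bundle $L$ on $\hat B=\Pic^0(B)$ in case b). Transforming again gives back $(-1_B)^*\F$ up to a shift \cite[Thm.~2.2]{M}. This proves a).

In case b), it shows that the support of $(-1_B)^*\F$ consists of those $M\in\Pic^0(\hat B)=B$ for which $L\ot M$ has some nonzero cohomology. Let $N\subseteq\hat B$ be the identity component of the group of translations preserving $L$. Then $L\ot M$ has nonzero cohomology exactly when it is trivial on $N$ \cite[Thm.~3.5.5]{BL}. Such $M$ form a coset of $\Pic^0(\hat B/N)$.
\end{proof}

\section{The theorem}

We now prove the result stated in the Introduction.

\begin{thm}[Hacon--Pardini]\label{main}
Let $X$ be a smooth projective $n$-fold of maximal Albanese dimension with $\chi(\ox)=1$. Then $q(X)\le2n$, and in case of equality $X$ is birational to a product of $n$ curves of genus $2$.
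\end{thm}

Throughout the section $X$ is as in the theorem, and we may assume $n\ge1$. Let $a\colon X\to A$ be the Albanese map and $W$ the tangent space of $A$ at the origin, so that $W^\vee=H^0(\Omega^1_X)$. For $x\in X$ let $E_x\subseteq W$ be the image of the differential of $a$ at $x$. A form $\eta\in W^\vee$ has a zero at $x$ if and only if it annihilates $E_x$, and $\dim E_x=n$ for general $x$.

Each irreducible component $T$ of $V^1$ is a translate of $\Pic^0(A/A_T)$ for an abelian subvariety $A_T\ne0$ of $A$. Let $K_T\subseteq W$ be the tangent space of $A_T$. Then $\bar\eta$ is tangent to $T$ if and only if $\eta$ comes from $A/A_T$, that is, $\eta|_{K_T}=0$.

The main step compares $E_x$ with $K_T$. Its part b) recovers the bound on fiber dimensions obtained by other means in \cite[Lemmas~3.2, 3.3]{HP2}.

\begin{lem}\label{two}
Let $T$ be a component of $V^1$. For general $(x,y)\in X\times X$:
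\begin{itemize}
\item[a)] $K_T=(E_x\cap K_T)+(E_y\cap K_T)$;
\item[b)] $\dim(E_x\cap K_T)\ge\dim K_T-1$.
\end{itemize}
\end{lem}
\begin{proof}
Choose $P\in T$ lying on no other component of $V^1$, and such that $h^0(\ox\ot P)$ takes its minimum value on $T$. Put $H:=H^0(\ox\ot P)$. We apply Theorem \ref{GL}, with $t\ne0$ small.
\begin{itemize}
\item If $\eta|_{K_T}=0$, then $P_t\in T$ and $h^0(\ox\ot P_t)=\dim H$. So $I(P,\eta)=0$.
\item If $\eta|_{K_T}\ne0$, then $P_t\notin V^1$ and $h^0(\ox\ot P_t)=1$. So $I(P,\eta)$ is a hyperplane of $H$.
\end{itemize}
Thus the map $\eta\wedge-\colon H^0(\Omega_X^{n-1}\ot P)\to H$ depends only on $\eta|_{K_T}$, linearly, and has corank $1$ whenever $\eta|_{K_T}\ne0$. Its image defines a morphism
$$\varphi\colon\pp(K_T^\vee)\longrightarrow\pp(H^\vee),\qquad [\eta|_{K_T}]\longmapsto I(P,\eta).$$

Since $P\in V^1$, we have $H^0(\Omega^{n-1}_X\ot P)\ne0$. By \eqref{wedge} one of the hyperplanes $I(P,\eta)$ is nonzero, so $\dim H\ge2$. Hence the spaces $H_x$ and $H_y$ of sections vanishing at the general points $x$ and $y$ are distinct hyperplanes of $H$.

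Let $\Lambda_x\subseteq\pp(K_T^\vee)$ be the linear subspace, possibly empty, of functionals that annihilate $E_x\cap K_T$. Such a functional extends to some $\eta\in W^\vee$ that annihilates $E_x$. This $1$-form has a zero at $x$, so $I(P,\eta)\subseteq H_x$, and the two hyperplanes are equal. Therefore $\varphi$ takes the constant value $H_x$ on $\Lambda_x$, and likewise the value $H_y$ on $\Lambda_y$. It follows that $\Lambda_x\cap\Lambda_y=\emptyset$, which is a).

By generality $\dim\Lambda_x=\dim\Lambda_y$. If this dimension were positive, $\varphi$ would be nonconstant and would contract a line. No morphism from a projective space to a projective variety does so. Hence $\Lambda_x$ is empty or a point, which is b).
\end{proof}

The next lemma adapts the end of the proof of \cite[Prop.~3.4]{HP2}; compare also \cite[Lemma~3.3]{CJT}.

\begin{lem}\label{span}
Let $K:=\sum_TK_T$, the sum being over all components of $V^1$. Then $E_x+K=W$ for general $x\in X$.
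\end{lem}
\begin{proof}
Let $B:=A/\sum_TA_T$ and let $g\colon X\to B$ be the induced map. By generic smoothness it suffices to show that $g$ is surjective.

Every component of $V^1$ is stable under translation by $g^*\Pic^0(B)$. So if we fix $P\notin V^1$, then $P\ot g^*Q\notin V^1$ for all $Q\in\Pic^0(B)$. By Theorem \ref{GL}, a) and the projection formula, Proposition \ref{FM}, b) applies to $Rg_*(\ox\ot P)$. The support of this complex is $g(X)$, because a nonzero section of $\ox\ot P$ gives a nonzero germ of $g_*(\ox\ot P)$ at each point of $g(X)$. Thus $g(X)$ is a translate of an abelian subvariety. Since $a(X)$ lies in no translate of a proper abelian subvariety of $A$, we get $g(X)=B$.
\end{proof}

The following is a special case of a result of Tirabassi (\cite[Thm.~5.2.2]{Ti}, \cite[Lemma~1.3]{JLT}). We use the same splitting by the trace, but zeros of $1$-forms take the place of M-regularity. The last step is as in \cite[Thm.~1]{HP1}.

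\begin{prop}\label{bir}
Assume $q(X)=2n$, and let $f\colon X\to Y$ be a surjective morphism onto a product of $n$ curves of genus $2$. Then $f$ is birational.
\end{prop}
\begin{proof}
As $q(X)=q(Y)$, we may identify the $1$-forms on $X$ and on $Y$. Fix $P\in\Pic^0(Y)$. Summation over the sheets of $f$ gives the usual trace map
$$\tr\colon H^0(\Omega^p_X\ot f^*P)\longrightarrow H^0(\Omega^p_Y\ot P).$$
It commutes with wedging by $1$-forms, and $\tr\circ f^*$ is multiplication by $\deg f$. If $U^p$ denotes its kernel, we therefore have
\begin{gather*}
H^0(\Omega^p_X\ot f^*P)=f^*H^0(\Omega^p_Y\ot P)\oplus U^p,\qquad \eta\wedge U^p\subseteq U^{p+1},\\
I(f^*P,\eta)=f^*I(P,\eta)\oplus(\eta\wedge U^{n-1}).
\end{gather*}
For general $\eta$, both $I(f^*P,\eta)$ and $I(P,\eta)$ have codimension $1$ by Corollary \ref{general}, since $\chi(\ox)=\chi(\omega_Y)=1$. Hence $U^n=\eta\wedge U^{n-1}$, and all sections in $U^n$ vanish over the zeros of a general $\eta$.

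These zeros fill a dense open subset of $Y$. Indeed, the pairs $(y,\eta)$ with $\eta(y)=0$ form a vector bundle over $Y$, and the open subset where $\eta$ is general is nonempty because every $1$-form on $Y$ has a zero. So $U^n=0$, and then $U^p=0$ for all $p$ by \eqref{wedge}.

By \eqref{hodge}, the map $f^*\colon H^p(P^{-1})\to H^p(f^*P^{-1})$ is bijective for all $p$ and $P$. Embed $Y$ in its Albanese variety and apply Proposition \ref{FM}, a) to the cone of $\OO_Y\to Rf_*\OO_X$. We obtain $f_*\OO_X=\OO_Y$, so $\deg f=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(x,y)\in X\times X$ be general, and let $S$ denote any of the finitely many subspaces of $W$ obtained by adding up some of the $K_T$. By Lemma \ref{two}, a),
$$S=(E_x\cap S)+(E_y\cap S),$$
and by generality the two summands have the same dimension. In particular $K\subseteq E_x+E_y$, so Lemma \ref{span} gives
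\begin{equation}\label{sum}
W=E_x+E_y.
\end{equation}
This proves $q(X)\le2n$.

Suppose that $q(X)=2n$. Then $E_x\cap E_y=0$, so for every $S$
\begin{equation}\label{half}
\dim S=2\dim(E_x\cap S).
\end{equation}
For $S=K$, this and Lemma \ref{span} give $2n=n+\frac12\dim K$. Hence the $K_T$ span $W$. For $S=K_T\ne0$, it gives $\dim K_T=2$, by Lemma \ref{two}, b). Moreover $S$ and $S+K_T$ always have even dimension, so the plane $K_T$ either lies in $S$ or meets it only in $0$. Adding the planes one at a time, we find components $T_1,\dots,T_n$ such that
$$W=K_{T_1}\oplus\dots\oplus K_{T_n}.$$

The quotients $B_i:=A/\sum_{j\ne i}A_{T_j}$ are abelian surfaces, and $A\to B_1\times\dots\times B_n$ is an isogeny. By \eqref{half} for $S=\sum_{j\ne i}K_{T_j}$, the map $X\to B_i$ has rank $n-(n-1)=1$ at the general point $x$. So its image is a curve, and the map factors through the normalization $C_i$ of that curve. The curve generates $B_i$, hence $g(C_i)\ge2$.

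The resulting morphism $f\colon X\to C_1\times\dots\times C_n$ is generically finite, because $X\to B_1\times\dots\times B_n$ is generically finite onto its image. So $f$ is surjective, and $\sum_i g(C_i)\le q(X)=2n$. Thus every $C_i$ has genus $2$, and $f$ is birational by Proposition \ref{bir}.
\end{proof}

\noindent{\bf Remark.} Equality \eqref{sum} holds for every value of $q(X)$. It says that the sum and difference maps $X\times X\to A$ are dominant, that is,
$$a(X)+a(X)=a(X)-a(X)=A.$$

\section{Examples}

Two classical examples, not needed for the proof, show that both cases of Lemma \ref{two}, b) occur.

\begin{ex}
Let $X=C_1\times\dots\times C_n$ with $g(C_i)=2$. By the K\"unneth formula, the components of $V^1$ are the sets $T_i$ of line bundles whose $i$-th factor is trivial. So $A_{T_i}$ is the Jacobian of $C_i$. For general $P\in T_i$, both $K_{T_i}^\vee$ and $H$ may be identified with $H^0(\omega_{C_i})$, and $\varphi$ is an isomorphism of projective lines. The set $\Lambda_x$ is a single point, namely the canonical divisor of $C_i$ through the $i$-th coordinate of $x$.
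\end{ex}

\begin{ex}
Let $(A,\Theta)$ be a principally polarized abelian variety of dimension $n\ge2$, and let $a\colon X\to A$ be the double cover defined by a smooth divisor in $|2\Theta|$. Then $a_*\ox=\OO_A\oplus\OO_A(\Theta)$, so $\chi(\ox)=1$, $q(X)=n$ and $V^1=\{\OO_X\}$. All $(n-1)$-forms on $X$ come from $A$. Hence $\varphi$ is constant, with value $a^*H^0(\omega_A)$. Here $E_x=K_T=W$ and $\Lambda_x$ is empty for general $x$.
\end{ex}

\begin{thebibliography}{CJT}

\bibitem[Be]{Be} A.~Beauville, {\em L'in\'egalit\'e $p_g\ge2q-4$ pour les surfaces de type g\'en\'eral}, appendix to a paper of O.~Debarre, Bull. Soc. Math. France {\bf 110} (1982), 343--346.

\bibitem[BL]{BL} C.~Birkenhake, H.~Lange, {\em Complex abelian varieties}, 2nd ed., Springer, 2004.

\bibitem[CJT]{CJT} J.~Chen, Z.~Jiang, Z.~Tian, {\em Irregular varieties with geometric genus one, theta divisors, and fake tori}, arXiv:1604.07503.

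\bibitem[EL]{EL} L.~Ein, R.~Lazarsfeld, {\em Singularities of theta divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc. {\bf 10} (1997), 243--258.

\bibitem[GL1]{GL1} M.~Green, R.~Lazarsfeld, {\em Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. {\bf 90} (1987), 389--407.

\bibitem[GL2]{GL2} M.~Green, R.~Lazarsfeld, {\em Higher obstructions to deforming cohomology groups of line bundles}, J. Amer. Math. Soc. {\bf 4} (1991), 87--103.

\bibitem[HP1]{HP1} C.~D.~Hacon, R.~Pardini, {\em On the birational geometry of varieties of maximal Albanese dimension}, J. Reine Angew. Math. {\bf 546} (2002), 177--199. Numbering as in arXiv:math/0105070.

\bibitem[HP2]{HP2} C.~D.~Hacon, R.~Pardini, {\em Birational characterization of products of curves of genus $2$}, Math. Res. Lett. {\bf 12} (2005), 129--140. Numbering as in arXiv:math/0402296.

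\bibitem[JLT]{JLT} Z.~Jiang, M.~Lahoz, S.~Tirabassi, {\em Characterization of products of theta divisors}, Compos. Math. {\bf 150} (2014), 1384--1412. Numbering as in arXiv:1303.6554.

\bibitem[M]{M} S.~Mukai, {\em Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. {\bf 81} (1981), 153--175.

\bibitem[Ti]{Ti} S.~Tirabassi, {\em Syzygies, pluricanonical maps, and the birational geometry of varieties of maximal Albanese dimension}, Ph.D. thesis, arXiv:1210.0324.

\end{thebibliography}

\end{document}
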